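# Shellable skeleta and the typical intervals of the consecutive pattern poset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde and McNamara characterized the shellable intervals of the consecutive pattern poset and showed that almost no interval is shellable. We determine, for every interval and every $d$, whether the $d$-skeleton of its order complex is shellable. The answer is given by a shortest-path distance, which also computes the depth of the Stanley–Reisner ring over every field. For a random interval this depth is $n^{1/2+o(1)}$ and has a Rayleigh limit law. We also find the exact order of magnitude of the probability that the Möbius function is nonzero, construct nested chain decompositions, and characterize the intervals that are lattices.

## 1. Introduction

A *window* is a set of consecutive positions. For a permutation $\tau$, let $\tau[i,j]$ be the permutation order-isomorphic to $\tau_i\cdots\tau_j$. In the *consecutive pattern poset*, $\sigma\le\tau$ means that $\sigma=\tau[i,j]$ for some window $[i,j]$, called an *occurrence* of $\sigma$.

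Let $\Delta(\sigma,\tau)$ be the order complex of the open interval $(\sigma,\tau)$. It is pure of dimension $N-2$, where $N=|\tau|-|\sigma|$. We call $[\sigma,\tau]$ shellable if this complex is shellable.

Following [EM], $\rho<\pi$ *straddles* $\pi$ if $\rho$ occurs in $\pi$ as a prefix, as a suffix, and nowhere else. The *gap* is $|\pi|-|\rho|$. A permutation has at most one straddling pattern, since the longer of two would contain a third occurrence of the shorter. This pattern is the *carrier element* of [BFS]. We often use the elementary fact that $\pi[1,m-1]=\pi[2,m]$ forces $\pi\in S_m$ to be monotone.

### Previously known results

Bernini, Ferrari and Steingrímsson [BFS] and Sagan and Willenbring [SW] proved that, for $N>2$,

$$
\mu(\sigma,\tau)=\begin{cases}\mu(\sigma,\rho)&\text{if some }\rho\ge\sigma\text{ straddles }\tau,\\0&\text{otherwise.}\end{cases}\tag{1}
$$

Moreover, $\Delta(\sigma,\tau)$ is contractible or homotopy equivalent to a sphere [SW]. Elizalde and McNamara [EM] proved the following.

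* An interval is shellable if and only if it has no disconnected subinterval of rank at least 3. Equivalently, it contains no straddling pair of gap at least 3 (Theorems 3.2 and 4.3).
* For fixed $\sigma$ and uniformly random $\tau\in S_n$, each of these events has probability $o(1)$: the interval $[\sigma,\tau]$ is shellable; $\tau$ has a carrier element; $\mu(\sigma,\tau)\ne0$ (Corollary 4.2, Theorem 6.9, Corollary 6.10).
* Every interval is rank-unimodal and strongly Sperner (Corollary 5.2, Theorem 5.6).

To my knowledge these are still the strongest results on these questions. See [Sm, V] for later discussions.

### New results

A *route* from $\sigma$ to $\tau$ is a chain $\sigma=\pi_0<\dots<\pi_m=\tau$ in which each step is one of the following:

* a cover relation, of cost 1;
* a *jump*, in which $\pi_{i-1}$ straddles $\pi_i$ with gap at least 2, of cost 2.

Let $\delta(\sigma,\tau)$ be the least cost of a route, with $\delta=\infty$ if $\sigma\not\le\tau$. At most three steps end at any permutation, so $\delta$ is computed by a three-term recursion.

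**Theorem 1.** *Let $\sigma<\tau$ and $0\le d\le N-2$, and let $\mathbb F$ be any field. The following are equivalent.*

1. *The $d$-skeleton of $\Delta(\sigma,\tau)$ is vertex decomposable.*
2. *It is shellable.*
3. *It is Cohen–Macaulay over $\mathbb F$.*
4. *$d\le\delta(\sigma,\tau)-2$.*

*Consequently, $\operatorname{depth}\mathbb F[\Delta(\sigma,\tau)]=\delta(\sigma,\tau)-1$.*

We have $\delta=N$ exactly when the interval contains no jump of gap at least 3. Thus the shellability theorem of [EM] is the case $d=N-2$. In that case vertex decomposability also follows from their dual CL-labeling and [BW]. Theorem 1 gives the exact answer for all the remaining intervals, which are almost all intervals. For example, the route $12<213<213546$ is optimal, so the 1-skeleton of $\Delta(12,213546)$ is shellable and the 2-skeleton is not.

For the asymptotic results, define $\kappa=\kappa(n)$ by $\kappa!\le n<(\kappa+1)!$, so that $\kappa\sim\log n/\log\log n$. Put

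$$
w_k=\frac{e^{-n/k!}}{k!},\qquad w=w(n)=w_\kappa+w_{\kappa+1}.
$$

Then

$$
\frac1{e(\kappa+1)n}\le\frac1{e(\kappa+1)!}\le w(n)\le\frac1n.\tag{2}
$$

The quantity $nw(n)$ oscillates. It tends to $1/e$ along $n=k!$ and to $0$ along $n=\lceil\sqrt k\rceil k!$.

In Theorems 2 and 3, $\sigma$ is fixed and $\tau$ is uniform in $S_n$. Recall that $\mathbb P(\sigma\le\tau)\to1$ [EM, Lemma 3.7].

**Theorem 2.** *For every $t>0$,*

$$
\mathbb P\Big(\operatorname{depth}\mathbb F[\Delta(\sigma,\tau)]>t/\sqrt{w(n)}\Big)\longrightarrow e^{-t^2/2}.
$$

*In particular, with probability tending to 1, the largest shellable skeleton has dimension $n^{1/2+o(1)}$.*

Next we replace the three $o(1)$ statements by sharp ones. Let $a_m(\pi)$ be the probability that a uniform element of $S_m$ avoids $\pi$.

**Theorem 3.**

*(a) The probability that $\tau$ has a carrier element is $w(n)\big(1+O(\log\kappa/\kappa)\big)$.*

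*(b) Let $M_n=\mathbb P(\sigma\le\tau\text{ and }\mu(\sigma,\tau)\ne0)$. Then $M_n\sim w(n)M_{\kappa(n)}$. With $n_0=n$ and $n_{i+1}=\kappa(n_i)$,*

$$
M_n=\Theta_\sigma\Big(\prod_{i:\,n_i\ge3}w(n_i)\Big)=n^{-1+o(1)}.
$$

*(c) If $|\sigma|\ge3$, then*

$$
\mathbb P(\sigma<\tau\text{ and }[\sigma,\tau]\text{ is shellable})^{1/n}\longrightarrow\gamma_\sigma:=\lim_{m\to\infty}a_m(\sigma)^{1/m}.
$$

The limit $\gamma_\sigma$ exists by submultiplicativity [E]. Part (a) answers [EM, Problem 6.8] asymptotically, though not by an exact formula.

A *nested chain decomposition* of a graded poset is a partition into saturated chains whose sets of ranks are totally ordered by inclusion. Its existence implies both rank-unimodality and the strong Sperner property.

**Theorem 4.** *(a) Every interval has a nested chain decomposition.*

*(b) The interval $[\sigma,\tau]$ is a lattice if and only if, for every $\rho\le\tau$ covering $\sigma$, the starting positions of $\rho$ in $\tau$ form a set of consecutive integers.*

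Part (a) is a short deduction from an injection lemma of [EM]. Part (b) solves [EM, Problem 5.8].

## 2. Proof of Theorem 1

A pure complex is *vertex decomposable* if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex whose link and deletion are pure and vertex decomposable, with the deletion of the same dimension as the complex. The implications $1\Rightarrow2\Rightarrow3$ are standard [PB, BH].

It is also standard that $\operatorname{depth}\mathbb F[\Delta]-1$ is the largest $d\le\dim\Delta$ for which the $d$-skeleton is Cohen–Macaulay [BH, §5.1]. So it suffices to prove $3\Rightarrow4$ and $4\Rightarrow1$.

### 2.1. The obstruction: $3\Rightarrow4$

Suppose $\rho<\pi$ is a jump. Every element of $(\rho,\pi)$ is either a prefix of $\pi$ containing $\rho$ only at its start, or a suffix of $\pi$ containing $\rho$ only at its end. These two types form nonempty chains, and elements of different types are incomparable. Hence $\Delta(\rho,\pi)\simeq S^0$.

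Take an optimal route with $c$ covers and $s$ jumps, so that $\delta=c+2s$. Its interior elements form a face $F$ with $|F|=c+s-1$. Suppose $\delta-1\le d\le N-2$. Then $\delta<N$, so $s\ge1$. The link of $F$ is the join of the complexes of the $s$ jumps, and is therefore homotopy equivalent to $S^{s-1}$.

The link of $F$ in the $d$-skeleton is the $(d-|F|)$-skeleton of this join. It has dimension $d-|F|\ge s$, and its $(s-1)$st reduced homology is still $\mathbb F$. By Reisner's criterion [BH, §5.3], no link in a Cohen–Macaulay complex has reduced homology below its dimension. So condition 3 fails.

### 2.2. A numerical form of vertex decomposability

We use a version of a familiar device for skeleta; compare Jonsson [J, Chapter 6] and Woodroofe [W]. If $\Delta$ is a simplex with $t\ge0$ vertices, set $\nu(\Delta)=t$. Otherwise set

$$
\nu(\Delta)=\max_x\ \min\{\nu(\Delta\setminus x),\ 1+\nu(\operatorname{lk}x)\},
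$$

where $x$ ranges over the vertices.

**Lemma 5.**

*(a) For every vertex $x$, $\nu(\Delta)\ge\min\{\nu(\Delta\setminus x),1+\nu(\operatorname{lk}x)\}$.*

*(b) Taking a cone increases $\nu$ by at least 1.*

*(c) If $0\le t\le\nu(\Delta)$, the $(t-1)$-skeleton of $\Delta$ is pure of dimension $t-1$ and vertex decomposable.*

*Proof.* Part (a) is immediate. Part (b) follows by induction on the number of vertices, because coning commutes with deletions and links.

For (c), use the same induction. The claim is clear if $t=0$ or if $\Delta$ is a simplex with $t$ vertices. Otherwise some vertex $x$ satisfies $\nu(\Delta\setminus x)\ge t$ and $\nu(\operatorname{lk}x)\ge t-1$. By induction, the deletion and link of $x$ in the $(t-1)$-skeleton are pure and vertex decomposable, of dimensions $t-1$ and $t-2$. The claim follows. ∎

For a poset $Q$, write $\nu(Q)$ for the value on its order complex. The implication $4\Rightarrow1$ follows from Lemma 5(c) and the inequality

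$$
\nu\big((\sigma,\tau)\big)\ge\delta(\sigma,\tau)-1\qquad(\sigma<\tau).\tag{3}
$$

### 2.3. Proof of (3)

Fix $\sigma$ and induct on $n=|\tau|$. By induction and Lemma 5(b),

$$
\nu\big((\sigma,\pi]\big)\ge\delta(\sigma,\pi)\qquad\text{whenever }\sigma\le\pi\text{ and }|\pi|<n.\tag{4}
$$

Both sides are $0$ when $\pi=\sigma$.

Put $p_j=\tau[1,j]$ and $q_j=\tau[2,j]$. The patterns $p_0$ and $q_1$ are empty, and we regard them as contained in every pattern. Put $D(j)=\delta(\sigma,p_j)$. Then

$$
D(j)\le D(i)+j-i\qquad(i\le j).\tag{5}
$$

For $1\le j\le n$, let $\beta(j)$ be the largest $b\ge0$ with $p_b\le q_j$. This is the length of the longest repeated prefix of $p_j$. It has three properties.

**(B1)** $\beta(j)\le\beta(j+1)\le\beta(j)+1$.

Indeed, $q_j\le q_{j+1}$, and deleting the last entry of an occurrence of $p_b$ in $q_{j+1}$ gives an occurrence of $p_{b-1}$ in $q_j$.

**(B2)** If $b\ge1$ and $h$ is the least index with $\beta(h)=b$, then $D(h)\le D(b)+2$.

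Indeed, $p_b$ occurs in $q_h$ but not in $q_{h-1}$. So it straddles $p_h$, and $p_b<p_h$ is a cover or a jump.

**(B3)** If $\beta(j)<i\le j$, then

$$
(\pi\le p_i\text{ and }\pi\le q_j)\iff(\pi\le q_i\text{ or }\pi\le p_{\beta(j)}).
$$

The backward direction is clear. For the forward direction, a pattern contained in $p_i$ but not in $q_i$ is a prefix $p_c$, and $p_c\le q_j$ gives $c\le\beta(j)$.

For $0\le k<j\le n$, define

$$
K(j,k)=\{\pi>\sigma:\ \pi\le q_j\text{ or }\pi\le p_k\},\qquad f(j,k)=\nu(K(j,k)).
$$

Call $(j,k)$ *admissible* if $\sigma\le q_j$ or $\sigma\le p_k$. The key is to prove two bounds together, each of which supplies the induction step for the other.

**Claim.** *For every admissible pair $(j,k)$:*

**(I)** $f(j,k)\ge D(j)-(j-k)$.

**(II)** *Either $f(j,k)\ge D(j)-1$, or else $k>\beta(j)$ and $f(j,k)\ge D(k)+1-(k-\beta(j))$.*

The pair $(n,n-1)$ is admissible and $K(n,n-1)=(\sigma,\tau)$, so (I) gives (3).

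*Proof of the Claim.* Induct on $j$, and put $b=\beta(j)$.

First suppose $\sigma\not\le q_j$. Then $\sigma=p_s$ with $b<s\le k$, and $K(j,k)$ is the chain $p_{s+1}<\dots<p_k$, possibly empty. Hence $f(j,k)=k-s\ge D(k)$. This gives the second alternative in (II), and it gives (I) by (5).

Now suppose $\sigma\le q_j$. The elements of $K(j,k)$ outside $(\sigma,q_j]$ are the $p_i$ with $b<i\le k$ and $p_i>\sigma$. Delete them in increasing order of $i$.

When $p_i$ is deleted, the elements above it are exactly $p_{i+1},\dots,p_k$. The remaining elements below it are those also contained in $q_j$, and by (B3) they form $K(i,b)$. So the link of $p_i$ is a $(k-i)$-fold cone over the order complex of $K(i,b)$. Applying (B3) to $\sigma$ shows that $(i,b)$ is admissible.

After all the deletions we are left with $(\sigma,q_j]$. By (4), its $\nu$-value is at least $\delta(\sigma,q_j)\ge D(j)-1$. Lemma 5 therefore gives

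$$
f(j,k)\ge\min\Big\{D(j)-1,\ \min_i g_i\Big\},\qquad g_i:=1+k-i+f(i,b),
$$

where $i$ ranges over the deleted indices. If the minimum is $D(j)-1$, both (I) and (II) hold. It remains to bound each $g_i$. Since $i<j$, the induction hypothesis applies to $(i,b)$.

*The bound for (II).* We have $k\ge i>b$. By (I) for $(i,b)$ and by (5),

$$
g_i\ge1+k-i+D(i)-(i-b)\ge1+D(k)-(i-b)\ge D(k)+1-(k-b).
$$

*The bound for (I).* Apply (II) to $(i,b)$. Under its first alternative, (5) gives

$$
g_i\ge k-i+D(i)\ge D(j)-(j-k).
$$

Under its second alternative, $b>\beta(i)$ and $f(i,b)\ge D(b)+1-(b-\beta(i))$. Let $h$ be the least index with $\beta(h)=b$. By (B1), we have $i<h\le j$ and $b-\beta(i)\le h-i$. Using (B2) and (5),

$$
g_i\ge k-i+D(b)+2-(h-i)\ge D(h)+k-h\ge D(j)-(j-k).
$$

This proves the Claim, and with it Theorem 1. ∎

## 3. Straddling probabilities

We generate a uniform permutation as the pattern of independent uniform variables $U_1,U_2,\dots$ on $[0,1]$. Events that depend on disjoint sets of positions are then independent. Let $s_m(\pi)$ be the probability that $\pi$ straddles a uniform element of $S_m$.

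Lemma 6 and the avoidance estimates in Lemma 7 are variants of estimates of Perarnau [P]. We include proofs because we need uniformity in both lengths.

**Lemma 6.** *Let $W,W'$ be windows with $|W|=k\le|W'|$, and let $v=|W'\setminus W|$. The probability that both have prescribed patterns is at most $(4/k)^v/k!$.*

*Proof.* The relative order on $W\cup W'$ is determined by the two patterns and the interleaving of the values on $W\setminus W'$ with those on $W'\setminus W$. Since $|W\setminus W'|\le v$, there are at most $4^v$ interleavings. There are $(k+v)!\ge k!\,k^v$ equally likely orders. ∎

**Lemma 7.** *Let $k$ be sufficiently large, $\pi\in S_k$, and $q=1/k!$. With absolute implied constants:*

*(i) $a_{m+1}(\pi)=(1+O(q))\,a_m(\pi)$;*

*(ii) $a_m(\pi)=\exp\big(-mq+O((1+mq)/k)\big)$;*

*(iii) $s_m(\pi)=(1+O(1/k))\,q^2a_m(\pi)$ for $m\ge4k$.*

*Proof.* Write $a_m=a_m(\pi)$ and $x=(1+1/k)q$. We show by induction that $a_m\ge(1-x)a_{m-1}$. This is trivial for $m<k$. For $m\ge k$, if the first occurrence of $\pi$ ends at position $m$, then the first $m-k$ entries avoid $\pi$. Hence, for large $k$,

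$$
a_{m-1}-a_m\le qa_{m-k}\le q(1-x)^{-k}a_{m-1}\le xa_{m-1}.
$$

This proves (i) and the lower bound in (ii).

By Bonferroni's inequality and Lemma 6, a block of $k^2$ entries contains $\pi$ with probability at least

$$
(k^2-k+1)\,q\Big(1-\sum_{v=1}^{k-1}(4/k)^v-k^2q\Big)=k^2q\,(1-O(1/k)).
$$

Using $\lfloor m/k^2\rfloor$ disjoint blocks gives the upper bound in (ii).

For (iii), let $A$ be the event that $\pi$ is both prefix and suffix and that the $m-2k$ entries between them avoid $\pi$. Straddling implies $A$, and $\mathbb P(A)=q^2a_{m-2k}$.

If $A$ holds without straddling, a further occurrence overlaps the prefix or the suffix. It lies in the first or last $2k$ positions, while the central $m-4k$ entries avoid $\pi$. By Lemma 6 this has probability $O(q^2a_{m-4k}/k)$. By (i), both $a_{m-2k}$ and $a_{m-4k}$ equal $(1+O(kq))a_m$, which proves (iii). ∎

**Lemma 8.** *Let $n\to\infty$, and define $\kappa,w_k,w$ using $n$. The following hold uniformly for $|m-n|\le n^{2/3}$ and $\pi\in S_k$.*

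*(a) The sum of $s_m(\rho)$ over all $\rho$ with $|\rho|\notin[\kappa-2,n/5]$ is $O(n^{-2})$.*

*(b) If $k\in\{\kappa-2,\kappa-1\}$, then $k!\,s_m(\pi)=O(w/\kappa)$.*

*(c) If $k\in\{\kappa,\kappa+1\}$, then $k!\,s_m(\pi)$ and $a_m(\pi)/k!$ both equal $w_k+O(w\log\kappa/\kappa)$.*

*(d) If $k=\kappa+1+j\le n/5$ with $j\ge1$, then $k!\,s_m(\pi)\le e\,w\,\kappa^{-j}$.*

*Proof.* (a) We bound the probability of having a straddling pattern of length $k$.

* If $k\le\kappa-3$, at least $m/k-3$ disjoint interior blocks must differ from the prefix. The probability is at most $\exp(3-m/(k\cdot k!))\le\exp(3-\kappa^2/2)$.
* If $n/5<k\le m/2$, it is at most $1/k!$.
* If $m/2<k\le m-2$, it is at most $(8/m)^{m-k}$, by Lemma 6 summed over $S_k$.
* If $k=m-1$, the permutation is monotone, which has probability $2/m!$.

Since $\kappa^2/\log n\to\infty$, the total is $O(n^{-2})$.

(b) Here $x=m/k!\ge\kappa/2$. Lemma 7 gives $k!\,s_m(\pi)=O(xe^{-x/2}/n)=O(\kappa e^{-\kappa/4}/n)$. Now use (2).

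(c) Put $x=n/k!<\kappa+1$. Since $|m-n|/k!=O(1/\kappa)$, Lemma 7 shows that both quantities have the form $w_k\exp(O((1+x)/\kappa))$. This suffices if $x\le2\log\kappa$. Otherwise $k=\kappa$ and $w_k\le\kappa^{-2}/\kappa!=O(w/\kappa)$, while the exponential factor is bounded.

(d) Use $s_m(\pi)\le1/k!^2$ and (2). ∎

Summing over all patterns gives

$$
\sum_\pi s_m(\pi)=w\big(1+O(\log\kappa/\kappa)\big)\qquad(|m-n|\le n^{2/3}).\tag{6}
$$

Since the straddling pattern is unique, this proves **Theorem 3(a)**.

## 4. Proof of Theorem 2

Fix $t>0$ and put $T=\lfloor t/\sqrt w\rfloor=n^{1/2+o(1)}$. Consider pairs $(a,b)$ of nonnegative integers with $a+b\le T$. Their number is $B=\binom{T+2}2\sim t^2/(2w)$.

Let $Y$ count the pairs for which $\tau[a+1,n-b]$ has a straddling pattern. Let $X\le Y$ count those for which this pattern has length $\kappa$ or $\kappa+1$ and contains $\sigma$. A proportion $1-o(1)$ of the patterns of each of these lengths contain $\sigma$. By (6) and Lemma 8(c),

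$$
\mathbb EX\to t^2/2,\qquad\mathbb EY\to t^2/2.\tag{7}
$$

If $Y=0$, the last $T+1$ steps of every route to $\tau$ are covers. If $X>0$, a route can ascend by covers to the straddling pattern, jump, and finish with at most $T$ covers. Thus, for large $n$,

$$
Y=0\ \Rightarrow\ \delta(\sigma,\tau)>T,\qquad X>0\ \Rightarrow\ \delta(\sigma,\tau)\le T+\kappa+3.\tag{8}
$$

We will show that $\mathbb P(X=0)\to e^{-t^2/2}$.

**Conditioning on the middle.** Put $\ell=T+\kappa+1$. Call the first $\ell$ entries the left part, the last $\ell$ entries the right part, and the rest the middle. For $k\in\{\kappa,\kappa+1\}$, let $F_k\subseteq S_k$ be the set of patterns avoided by the middle.

For $\alpha=(a,b,k)$, define the windows

$$
L_\alpha=[a+1,a+k],\qquad R_\alpha=[n-b-k+1,n-b].
$$

Let $I_\alpha$ indicate that these windows have the same pattern and that this pattern lies in $F_k$. Put $Z=\sum_\alpha I_\alpha$, so that $X\le Z$. Given the middle, $I_\alpha$ has mean $p_\alpha=|F_k|/k!^2$, and $Z$ has mean

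$$
\Lambda=B\sum_{k=\kappa}^{\kappa+1}\frac{|F_k|}{k!^2}.
$$

Since $\mathbb E|F_k|=\sum_{\pi\in S_k}a_{n-2\ell}(\pi)$, Lemma 8(c) gives $\mathbb EZ=\mathbb E\Lambda\to t^2/2$. With (7) and Markov's inequality, this yields

$$
\mathbb P(X=Y=Z)\to1.\tag{9}
$$

Changing one $U_i$ affects at most $k$ windows, so it changes $|F_k|$ by at most $k$. The Efron–Stein inequality gives $\operatorname{Var}|F_k|\le nk^2$. Since $B/k!^2=n^{-1+o(1)}$, we get $\operatorname{Var}\Lambda\to0$. Hence $\Lambda\to t^2/2$ in probability.

**Poisson approximation.** Now work conditionally on the middle. Call $\alpha,\alpha'$ *neighbors* if their left windows meet or their right windows meet. Each $I_\alpha$ is independent of the family of indicators of its non-neighbors. In this situation the Chen–Stein theorem [AGG, Theorem 1] states that

$$
\big|\mathbb P(Z=0)-e^{-\Lambda}\big|\le
\sum_{\alpha,\alpha'\text{ neighbors}}p_\alpha p_{\alpha'}
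+\sum_{\substack{\alpha,\alpha'\text{ neighbors}\\\alpha\ne\alpha'}}\mathbb E(I_\alpha I_{\alpha'}).\tag{10}
$$

There are $O(\kappa T^3)$ neighboring pairs, and $p_\alpha\le1/\kappa!$. So the first sum is $O(\kappa T^3/\kappa!^2)=n^{-1/2+o(1)}$.

If the two windows on one side are disjoint, conditioning on the other side gives $\mathbb E(I_\alpha I_{\alpha'})\le1/\kappa!^2$. These terms of the second sum therefore also total at most $n^{-1/2+o(1)}$.

In the remaining terms the windows meet on both sides. By symmetry, assume that the window length of $\alpha$ is at most that of $\alpha'$. Put

$$
v=\max\{|L_{\alpha'}\setminus L_\alpha|,\ |R_{\alpha'}\setminus R_\alpha|\}.
$$

Then $v\ge1$, and for given $\alpha$ and $v$ there are at most $2(2v+1)^2$ choices of $\alpha'$.

Suppose the maximum is attained on the right; the other case is symmetric. The pattern on $L_\alpha$ lies in $F_k$ with probability $|F_k|/k!$. Given the left part, the event $I_\alpha I_{\alpha'}=1$ prescribes the patterns on both right windows. Lemma 6 gives

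$$
\mathbb E(I_\alpha I_{\alpha'})\le p_\alpha(4/\kappa)^v.
$$

These terms total $O(\Lambda/\kappa)$.

So the right side of (10) tends to $0$ in probability. Averaging over the middle gives $\mathbb P(Z=0)\to e^{-t^2/2}$. By (8) and (9),

$$
\liminf\mathbb P(\delta>T)\ge e^{-t^2/2}\ge\limsup\mathbb P(\delta>T+\kappa+3).
$$

This holds for every $t>0$, the limit is continuous in $t$, and $\kappa\sqrt w\to0$. Since the depth is $\delta-1$, Theorem 2 follows. ∎

## 5. Proof of Theorem 3(b) and (c)

We write $\alpha\oplus\alpha'$ for $\alpha$ followed by a copy of $\alpha'$ on larger values.

### Part (b)

Let $G_k=\{\pi\in S_k:\sigma\le\pi,\ \mu(\sigma,\pi)\ne0\}$, so that $|G_k|=k!\,M_k$. For $n>|\sigma|+2$, equation (1) gives

$$
M_n=\sum_k\sum_{\pi\in G_k}s_n(\pi).\tag{11}
$$

Constants below may depend on $\sigma$.

**Step 1: $M_n>0$ for large $n$.** Suppose $k=|\sigma|\ge2$. By complementation we may assume $\sigma_1>\sigma_k$. In $\sigma\oplus1\oplus\dots\oplus1\oplus\sigma$, every window of length $k$ other than the first and last begins lower than it ends. So $\sigma$ straddles this permutation, and $\mu=1$ by (1). For $\sigma=1$, use a permutation straddled by $21$, for which $\mu=-1$.

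**Step 2: $M_n\ge cn^{-3/2}$ for large $n$, with $c>0$.** For large $n$, Lemma 7 gives $s_n(\pi)\ge1/(3(\kappa+1)!^2)$ for every $\pi\in S_{\kappa+1}$. By (11),

$$
M_n\ge\frac{M_{\kappa+1}}{3(\kappa+1)n}.
$$

Choose $m_0$ so that $M_n>0$ for $n\ge m_0$. Choose $m_1\ge m_0$ so that, for $n>m_1$, the displayed bound holds, $m_0\le\kappa+1<n$, and $3(\kappa+1)^{5/2}\le\sqrt n$. Choose $c$ so that the assertion holds on $[m_0,m_1]$. Induction then proves it for all $n\ge m_0$.

**Step 3: $M_n$ varies slowly.** For $\kappa-2\le|\pi|\le n/5$, Lemma 7(i) and (iii) give $s_{n+1}(\pi)=(1+O(1/\kappa))s_n(\pi)$. By Lemma 8(a), the other patterns contribute $O(n^{-2})$ to both $M_n$ and $M_{n+1}$. By Step 2 this error is $O(M_n/\kappa)$. Hence

$$
M_{n+1}/M_n=1+O(1/\kappa(n)).\tag{12}
$$

**Step 4: the asymptotics.** For large $n$, (12) gives $M_k\le2^{|k-\kappa|}M_\kappa$ for all $k\ge\kappa-2$. Substituting Lemma 8 into (11),

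$$
M_n=M_\kappa w_\kappa+M_{\kappa+1}w_{\kappa+1}+O\Big(M_\kappa w\frac{\log\kappa}\kappa\Big)+O(n^{-2}).
$$

By Step 2 and (2), the last error is absorbed by the previous one. Applying (12) at $\kappa$ gives

$$
M_n=w(n)\,M_{\kappa(n)}\Big(1+O\big(1/\kappa(\kappa(n))\big)\Big).\tag{13}
$$

This proves $M_n\sim w(n)M_{\kappa(n)}$. Since $c\kappa^{-3/2}\le M_\kappa\le1$, it also gives $M_n=n^{-1+o(1)}$.

Now iterate (13) until $n_i$ falls below a large fixed threshold. The relative errors are $O(1/n_{i+2})$. Their sum is bounded because $\kappa(m)\le m/2$ for $m\ge4$. So the product of the error factors lies between two positive constants. The final value $M_{n_i}$, which is positive by Step 1, and the boundedly many unused factors $w(n_j)$ also lie between positive constants. This proves the product formula. ∎

### Part (c)

Put $k=|\sigma|$ and $a_m=a_m(\sigma)$, and again assume $\sigma_1>\sigma_k$.

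If $\alpha\in S_{n-k}$ avoids $\sigma$, then $\sigma$ occurs in $\alpha\oplus\sigma$ only as a suffix. So $[\sigma,\alpha\oplus\sigma]$ is a chain. The probability of shellability is therefore at least $n^{-k}a_{n-k}$, which gives the lower bound.

Conversely, if $[\sigma,\tau]$ is shellable, successive occurrences of $\sigma$ start at most 2 positions apart. Let the first and last start at $i+1$ and $i+1+h$. If $\sigma$ is monotone, the overlapping occurrences form one decreasing run. If it is not, all the distances equal 2. In either case

$$
U_{i+1},\ U_{i+3},\ \dots,\ U_{i+1+2\lfloor h/2\rfloor}
$$

is monotone, in a direction determined by $\sigma$. Also, the first $i$ and the last $n-i-h-k$ entries avoid $\sigma$.

For any $r>\gamma_\sigma$ we have $a_m=O(r^m)$. By independence, the probability of shellability is at most

$$
\sum_{i,h}\frac{a_i\,a_{n-i-h-k}}{\lfloor h/2\rfloor!}
=O\Big(nr^n\sum_{h\ge0}\frac{r^{-h}}{\lfloor h/2\rfloor!}\Big)=O(nr^n).
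$$

Letting $r\downarrow\gamma_\sigma$ completes the proof. ∎

## 6. Proof of Theorem 4

### Part (a)

Rank $r$ of $[\sigma,\tau]$ has at most $N-r+1$ elements, one for each window of that length. Lemma 5.1 of [EM] states that, for $r<N$, any set of at most $N-r$ elements of rank $r$ can be matched to distinct elements covering them.

Build the chains upward from $\sigma$.

* If rank $r$ has at most $N-r$ elements, extend all current chains. Start new chains at the unused elements of rank $r+1$.
* If rank $r$ has $N-r+1$ elements, end one of the most recently started current chains and extend the others.

In the second case the extended chains fill rank $r+1$, so that case persists at all higher ranks. Thus no chain starts after another has ended, and a chain that starts later ends earlier. The sets of ranks are therefore nested. ∎

### Part (b)

We use the dual of [BEZ, Lemma 2.1]: a finite bounded poset is a lattice if every two elements covered by a common element have a meet.

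Suppose $\pi\in[\sigma,\tau]$, of length $m$, covers two distinct elements of the interval. They are $\pi[1,m-1]$ and $\pi[2,m]$. A common lower bound either is contained in $\pi^\circ=\pi[2,m-1]$ or straddles $\pi$. There are three cases.

* If no $\rho\ge\sigma$ straddles $\pi$, the meet is $\pi^\circ$.
* If $\sigma$ straddles $\pi$, the meet is $\sigma$.
* If some $\rho>\sigma$ straddles $\pi$, then an occurrence of $\sigma$ in $\rho$ misses the first or last entry of $\rho$, so $\sigma\le\pi^\circ$. Now $\rho$ and $\pi^\circ$ are distinct maximal common lower bounds, and there is no meet.

Call a pattern *gapped* if its starting positions in $\tau$ are not consecutive integers. Equivalently, it straddles some $\pi\le\tau$ with gap at least 2, and such a $\pi$ covers two distinct elements above the pattern. The three cases therefore show that $[\sigma,\tau]$ is a lattice if and only if no $\rho>\sigma$ is gapped.

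It remains to show that a shortest gapped $\rho>\sigma$ covers $\sigma$. Suppose instead that $k=|\rho|\ge|\sigma|+2$. Deleting the first or last entry of $\rho$ gives some $\rho'>\sigma$. By reversal we may assume it is the last.

Let $\rho$ have successive occurrences at $i$ and $j\ge i+2$. By minimality $\rho'$ is not gapped, so it occurs at $i$, $i+1$ and $i+2$. Since $|\rho'|\ge2$, this forces $\tau[i,i+k]$ to be monotone. Then $\rho$ occurs at $i+1$, a contradiction. ∎
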